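\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[width=6.5in,height=8.8in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Random Complete Intersections in the Complement of a Real Submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the probability that a random complete intersection of degree $d$ and codimension $r$ in $\CP^n$ misses a closed analytic totally real submanifold $S$ of dimension $k\geq 2r$. When this probability is not zero, its logarithm has exact order $-d^{k/2}$ if the $r$-th power of the K\"ahler form vanishes on $S$, and $-d^{(rk+1)/(2r-1)}$ otherwise. This gives the rate at which random amoebas cover a given point, in all dimensions, and shows that random hypersurfaces detect Lagrangian submanifolds. We also prove that the symplectic obstruction to rational convexity disappears in codimension two and higher.
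\end{abstract}

\maketitle

\section{Introduction}

The amoeba of a subvariety $V$ of $\CP^n$ is the image of $V\cap(\C^\times)^n$ under the map $Log(z)=(\ln|z_1|,\dots,\ln|z_n|)$, see \cite{GKZ}. A point $\xi\in\R^n$ lies outside of it exactly when $V$ misses the torus $Log^{-1}(\xi)$, which is Lagrangian for the Fubini-Study form $\omega$. Varieties in the complement of a real submanifold also occur in complex analysis, where they define rational convexity \cite{Duv,DS}, and in symplectic topology \cite{AGM,CM}.

How rare are these varieties? Continuing \cite{BK}, Ki\c{s}isel and Welschinger \cite{KW} proved that the amoeba of a random plane curve of degree $d$ has expected area of order $\ln(d)^2$. Their lower bound rests on an estimate of this rarity: the curve misses a given torus $Log^{-1}(\xi)$ with probability at most $\exp(-cd/\ln d)$, see \cite[Theorem 1.3]{KW}. They note that their method applies to other surfaces. For open sets, the question is the classical hole problem \cite{ST}. Shiffman, Zelditch and Zrebiec \cite{SZZ} proved that a random hypersurface misses an open set with probability at most $\exp(-cd^{n+1})$, and finer results are known on Riemann surfaces \cite{DGW,WX}. These estimates use the fact that the hole forces a macroscopic deviation from equidistribution. Missing a Lagrangian torus does not.

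We answer the question for all analytic totally real submanifolds and in all codimensions. Let $F=(P_1,\dots,P_r)$ consist of $r$ independent complex Kostlan polynomials of degree $d$ and let $V_F\subset\CP^n$ be their common zero locus. For a submanifold $S$ of real dimension $k$, set
\[ q_d(S)=\PP(V_F\cap S=\emptyset). \]
This equals one if $k<2r$. Recall that $S$ is totally real if none of its tangent spaces contains a complex line.

\begin{thm}\label{main}
Let $S\subset\CP^n$ be a closed connected real analytic totally real submanifold of dimension $k\geq 2r$. Set
\[ \beta=\frac k2\quad\text{if }\omega^r|_S\equiv0,\qquad\qquad \beta=\frac{rk+1}{2r-1}\quad\text{otherwise.}\]
There exist $c,C>0$ such that for every large $d$, either $q_d(S)=0$ or
\[ \exp(-Cd^{\beta})\leq q_d(S)\leq\exp(-cd^{\beta}).\]
In the first case, $\beta=k/2$, it suffices that $S$ be smooth.
\end{thm}

The exponent is thus decided by the symplectic geometry of $S$, and it jumps under small perturbations. For $\mathbb{RP}^6\subset\CP^6$ it equals $3$ in codimensions $r=1,2,3$. For the image of $\mathbb{RP}^6$ under a generic projective transformation, it equals $7$, $13/3$ and $19/5$ respectively.

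Our second result tells when $q_d(S)$ vanishes. Let $L=\mathcal O_{\CP^n}(1)$ and call $d$ \textit{admissible} if $(L^d)^{\oplus r}|_S$ has a continuous section without zeros. This is clearly necessary for $q_d(S)>0$.

\begin{thm}\label{flexible}
Let $S\subset\CP^n$ be a smooth closed connected totally real submanifold of dimension $k\geq2r$. Assume that $r\geq2$, or that $\omega|_S\equiv0$.
\begin{enumerate}
\item For large $d$, $q_d(S)>0$ if and only if $d$ is admissible. There are infinitely many admissible degrees if $\omega^r|_S$ is exact, and none otherwise.
\item If $\omega^r|_S$ is exact, every point of $\CP^n\setminus S$ lies on a smooth complete intersection of codimension $r$ disjoint from $S$.
\end{enumerate}
\end{thm}

For isotropic $S$, the existence of such varieties is known \cite{Duv,DS,Gue,AGM}. The new case is $r\geq2$. By the theorem of Duval and Sibony \cite{DS}, the complement of a closed totally real submanifold of $\C^n$ is a union of algebraic hypersurfaces only when the submanifold is isotropic for some K\"ahler form. By Theorem \ref{flexible}, it is always a union of complete intersections of codimension two.

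Here are two consequences of Theorem \ref{main}. For plane curves, the first one removes the logarithm from the estimate of \cite{KW} and provides the matching lower bound.

\begin{cor}\label{amoeba}
Let $2r\leq n$ and $\xi\in\R^n$. There exist $c,C>0$ such that for every large $d$, the probability that $\xi$ lies outside the amoeba of $V_F$ is between $\exp(-Cd^{n/2})$ and $\exp(-cd^{n/2})$.
\end{cor}

\begin{cor}\label{detect}
Let $r=1$ and let $S\subset\CP^n$ be any closed connected real analytic submanifold of dimension $k\geq2$. If $S$ is isotropic, then $q_d(S)\geq\exp(-Cd^{k/2})$ for infinitely many $d$. If not, then $q_d(S)\leq\exp(-cd^{k/2+1})$ for all large $d$.
\end{cor}

We do not prove that $d^{-\beta}\ln q_d(S)$ converges.

Let us explain the second value of $\beta$. On a $2r$-dimensional disc $B\subset S$, the signed number of zeros of $F$ is typically of order $d^r\int_B\omega^r$. To expel these zeros through $\partial B$, the map $F/|F|$ has to oscillate at a frequency $\lambda$ with $\lambda^{2r-1}\approx d^r$. A polynomial of norm one which oscillates that fast on $S$ has size $\exp(-c\lambda^2/d)$ there. About $\lambda^k$ slower modes must then be made that small, at a total cost $\lambda^{k+2}/d=d^\beta$.

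The lower estimate realizes this picture. We build a section of frequency $\lambda$ by quantitative obstruction theory, following ideas of Gromov \cite{Gro} and of Chambers, Dotterrer, Manin and Weinberger \cite{CDMW,Man}. We then replace it by a sum of peak polynomials, as Auroux, Gayet and Mohsen \cite{AGM} do at frequency $\sqrt d$. The upper estimate has to exclude every other way of expelling the zeros, including through places where $F$ is extremely small. For this we count the zeros of a homotopy from $F$ to an independent copy, at each order of magnitude of $|F|$, and show that they impose independent conditions on $F$. The main tool is a doubling inequality for the number of conditions imposed by an arbitrary set, Proposition \ref{doubling}.

Section \ref{prelim} collects the preliminaries. The upper estimates are proved in section \ref{upper}. Section \ref{sections} contains the topological construction, and section \ref{lower} deduces the lower estimates and completes the proofs. An appendix recalls the form of the Kac-Rice formula that we use.

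\section{Preliminaries}\label{prelim}

Unless otherwise stated, $S$ is a smooth closed connected totally real submanifold of dimension $k\geq2r$. The degree $d$ is large. The positive constants $c,C$ may change from line to line and never depend on $d$. The exterior derivative is written $\dd$.

\subsection{Fubini-Study metric}
For $x\in\CP^n$, let $\hat x\in\C^{n+1}$ be a unit vector above $x$. We normalize the metric by $\cos\dist(x,y)=|\langle\hat x,\hat y\rangle|$, so that $\omega/\pi$ is the Chern form of $L$. Let $\Pol_d=H^0(\CP^n,L^d)$, $N_d=\dim\Pol_d=\binom{d+n}{n}$ and $|P(x)|=|P(\hat x)|$. We define $\|P\|^2$ as $N_d$ times the mean of $|P|^2$ over $\CP^n$. The polynomials $K_x=\langle\cdot,\hat x\rangle^d$ then satisfy $P(\hat x)=\langle P,K_x\rangle$. With $\theta=\dist(x,y)$, we have
\begin{equation}\label{kernel}
\sup|P|\leq\|P\|\leq\sqrt{N_d}\,\sup|P|,\qquad |\langle K_x,K_y\rangle|=\cos^d\theta\leq e^{-d\theta^2/2},
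\end{equation}
and $\|K_x-K_y\|\leq\sqrt d\,\theta$ when $\langle\hat x,\hat y\rangle\geq0$.

\textit{Centered coordinates} at $y$ are unitary homogeneous coordinates in which $y=[1:0:\dots:0]$, together with the affine coordinates $w_j=z_j/z_0$. Then $|w|=\tan\theta$ and $|P(x)|=|P(1,w)|\cos^d\theta$. The \textit{centered frame} of $L^d$ is the section $z_0^d$ divided by its pointwise norm. Its connection form is $O(d\cdot\theta)$ near $y$. For $b>0$ and $D\leq d/2$,
\begin{equation}\label{growth}
(1+b|w|)^D\cos^d\theta=(\cos\theta+b\sin\theta)^D\cos^{d-D}\theta\leq\exp(bD\theta-d\theta^2/4).
\end{equation}
Since $S$ is totally real, for $y\in S$ any orthonormal coordinates on $T_yS$ extend to complex linear forms $\ell_1(w),\dots,\ell_k(w)$ of norm at most $C$.

\subsection{Gaussian vectors}
The Kostlan measure has density $\pi^{-rN_d}e^{-\|F\|^2}$ on $\Pol_d^r$. We use the following standard facts, see \cite{Led} for (G1) and (G3) and \cite{Mau} for (G2).
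\begin{enumerate}
\item[(G1)] If $B=-B$, then $\PP(H+B)\geq e^{-\|H\|^2}\PP(B)$ for every $H$.
\item[(G2)] If two sets $A,B$ are at distance $\delta$, then $\PP(A)\PP(B)\leq e^{-\delta^2/2}$.
\item[(G3)] For centered jointly Gaussian real variables, $\PP(\forall i,\,|X_i|\leq a_i)\geq\prod_i\PP(|X_i|\leq a_i)$.
\item[(G4)] If a complex Gaussian vector $X\in\C^M$ has covariance at least $\sigma^2I$, then its density is at most $(\pi\sigma^2)^{-M}$ and $\E\prod_i|X_i|^{-1}\leq(\sqrt\pi/\sigma)^M$.
\item[(G5)] $\PP(\|F\|>d^{n+1})\leq\exp(-d^{2n})$.
\end{enumerate}
For (G4), write $X$ as $\sigma$ times a standard vector plus an independent one. Fact (G5) follows from $\E\,e^{\|F\|^2/2}=2^{rN_d}$. The next lemma is Talagrand's small ball estimate, see \cite{Led}.

\begin{lem}\label{smallball}
For every $\epsilon>0$ there is $C_\epsilon$ such that $\PP(\sup_Z|F|\leq\epsilon)\geq e^{-C_\epsilon M}$ whenever $Z\subset S$ is covered by $M$ balls of radius $d^{-1/2}$.
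\end{lem}

\noindent\textit{Proof:} Let $Y_j$ be a maximal $2^{-j}d^{-1/2}$-separated subset of $Z$, so that $\#Y_j\leq CM2^{jk}$. For $y\in Y_0$, set $X_y=F(\hat y)$. For $y\in Y_j$ with $j\geq1$, take a closest point $y'\in Y_{j-1}$, choose $\hat y$ so that $\|K_y-K_{y'}\|\leq2^{1-j}$ and set $X_y=F(\hat y)-F(\hat y')$. If for all $j$ and all $y\in Y_j$ the $2r$ real coordinates of $X_y$ are at most $2^{-j/2}\epsilon/(10r)$ in absolute value, then $\sup_Z|F|\leq\epsilon$. By (G3), this has probability at least $\prod_jp_j^{CM2^{jk}}$, where $p_j$ is the standard Gaussian measure of $[-c\epsilon2^{j/2},c\epsilon2^{j/2}]$. The series $\sum_j2^{jk}\ln p_j$ converges. \hfill$\Box$

\subsection{Peak polynomials}
Along a totally real submanifold, polynomials can peak at scales much smaller than $d^{-1/2}$.

\begin{lem}\label{peak}
There is $c_0>0$ such that for every odd integer $N\in[\sqrt d,c_0d]$ and every $y\in S$, some $Q_y\in\Pol_d$ satisfies $|Q_y(y)|=1$ and the following, where $\theta=\dist(x,y)$.
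\begin{enumerate}
\item For all $x\in\CP^n$, $|Q_y(x)|\leq\exp(CN\theta-d\theta^2/4)$. In particular, $\|Q_y\|\leq\sqrt{N_d}\,e^{CN^2/d}$.
\item For all $x\in S$, $|Q_y(x)|\leq C(1+N\theta)^{-2k}$.
\item Fix $R\geq1$. For $x\in S$ with $\theta\leq R/N$, the value of $Q_y(x)$ in the centered frame is $\phi_y(x)+o(1)$, uniformly as $d\to+\infty$, where $\phi_y\geq0$ and $\phi_y(x)\geq c$ if $\theta\leq1/N$.
\end{enumerate}
\end{lem}

\noindent\textit{Proof:} Consider the Chebyshev quotient
\[ \psi(\zeta)=\frac{\sin(N\arcsin\zeta)}{N\zeta}=\prod_{j=1}^{(N-1)/2}\Big(1-\frac{\zeta^2}{\sin^2(j\pi/N)}\Big)\quad\text{and set}\quad Q_y=z_0^d\prod_{j=1}^k\psi(\ell_j(w))^{2k}.\]
We take $c_0\leq1/(4k^2)$. Since $|\psi(\zeta)|\leq\psi(i|\zeta|)\leq(1+2|\zeta|)^N$, part (1) follows from \eqref{growth} and \eqref{kernel}.

Fix a small $\theta_0>0$. For $x\in S$ with $\theta\leq\theta_0$, we have $|\im\ell_j(w)|\leq C\theta^2$ and $c\theta\leq\max_j|\ell_j(w)|\leq2\theta$. Moreover $|\psi(\zeta)|\leq Ce^{2N|\im\zeta|}/(1+N|\zeta|)$ for $|\zeta|\leq1/2$. Hence
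\[|Q_y(x)|\leq C\exp(CN\theta^2-d\theta^2/2)(1+N\theta)^{-2k}.\]
If $c_0$ is small, this gives (2) for $\theta\leq\theta_0$, while (1) gives $|Q_y(x)|\leq e^{-cd}$ for $\theta\geq\theta_0$.

For (3), set $\phi_y=\cos^d\theta\prod_j\psi(\re\ell_j(w))^{2k}$. The error is $O(1/N)$, because $\im\ell_j(w)=O(N^{-2})$ and $\psi'=O(N)$ on $|\zeta|\leq2R/N$. If $\theta\leq1/N$, then $\cos^d\theta\geq1/2$ and $\psi(\re\ell_j(w))\geq1/3$. \hfill$\Box$

By part (2), for every $1/N$-separated set $Y\subset S$, every $x\in S$ and every $R\geq1$,
\begin{equation}\label{tail}
\sum_{y\in Y,\ \dist(x,y)\geq R/N}\big(|Q_y(x)|+|Q_x(y)|\big)\leq CR^{-k}.
\end{equation}

\subsection{The number of conditions imposed by a set}

\begin{defn}
For $Z\subset\CP^n$ and $t>0$, let $m_d(Z,t)$ be the least codimension of a subspace $E\subset\Pol_d$ such that $|P(x)|\leq e^{-t}\|P\|$ for all $P\in E$ and $x\in Z$.
\end{defn}

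Equivalently, $m_d(Z,t)$ is the least dimension of a subspace which is within distance $e^{-t}$ of every $K_x$, $x\in Z$. It increases with $Z$ and with $t$.

\begin{lem}\label{width}
Let $S$ be analytic and $A\geq1$. Then $m_d(S,t)\leq C_A(td)^{k/2}$ for $1\leq t\leq Ad$.
\end{lem}

\noindent\textit{Proof:} Near each of its points $y$, $S$ has a parametrization $w=g_y(\xi)$ in centered coordinates, isometric at $\xi=0$, which extends holomorphically to a ball $|\xi|\leq2\rho_0$ of $\C^k$ with $|g_y(\xi)|\leq C|\xi|$. Here $\rho_0$ does not depend on $y$. Let $\rho=\rho_0\sqrt{t/(Ad)}$. The images of the real balls $|\xi|\leq\rho$, for $C\rho^{-k}$ points $y$, cover $S$. On the complex ball of radius $2\rho$, we have $|P(1,g_y(\xi))|\leq e^{Ct}\|P\|$. If this function vanishes to order $\lceil2(C+1)t\rceil$ at $0$, it is at most $e^{-t}\|P\|$ on $|\xi|\leq\rho$ by the Schwarz lemma. This amounts to $O(t^k\rho^{-k})$ linear conditions in all. \hfill$\Box$

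The next proposition says that the precision can be raised to any fixed power, at the cost of a constant factor in the degree and in the number of conditions.

\begin{pro}\label{doubling}
For every $Z\subset\CP^n$, $t\geq1$ and integer $A\geq1$,
\[ m_{Ad}(Z,At-\ln2)\leq2A^{n+1}m_d(Z,t).\]
\end{pro}

\noindent\textit{Proof:} Let $m=m_d(Z,t)$ and let $\Pi$ be an orthogonal projection of $\Pol_d$ of corank $m$ with $\|\Pi K_x\|\leq e^{-t}$ for all $x\in Z$. The powers $K_x^A$ span $\Pol_{Ad}$ and $\langle K_x^A,K_y^A\rangle=\langle K_x,K_y\rangle^A$. So $\iota(K_x^A)=K_x^{\otimes A}$ defines a $U(n+1)$-equivariant isometric embedding $\iota:\Pol_{Ad}\to\Pol_d^{\otimes A}$. Set $T=\iota^*\Pi^{\otimes A}\iota$, so that $0\leq T\leq I$.

For an endomorphism $B$ of $\Pol_d$, let $B_i$ denote its action on the $i$-th factor of $\Pol_d^{\otimes A}$. The linear form $B\mapsto\tr(\iota^*B_i\iota)$ is $U(n+1)$-invariant and $\Pol_d$ is irreducible. By Schur's lemma, it equals $(N_{Ad}/N_d)\tr B$. Since $I-\Pi^{\otimes A}\leq\sum_i(I-\Pi)_i$ and $N_{Ad}\leq A^nN_d$, we get $\tr(I-T)\leq A^{n+1}m$.

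The sum $E$ of the eigenspaces of $T$ with eigenvalue at least $1/2$ therefore has codimension at most $2A^{n+1}m$. Every $P\in E$ can be written $TQ$ with $\|Q\|\leq2\|P\|$, and for $x\in Z$,
\[ |P(x)|=|\langle\iota Q,(\Pi K_x)^{\otimes A}\rangle|\leq2e^{-At}\|P\|.\]
\hfill$\Box$

\section{Upper estimates}\label{upper}

\subsection{A general bound}
We first combine the barrier method \cite{NS,GW} with Gaussian concentration, as Nazarov and Sodin do for nodal domains.

\begin{pro}\label{general}
For large $d$, $q_d(S)\leq\exp(-cd^{k/2})$.
\end{pro}

\noindent\textit{Proof:} For $y\in S$, let $D_y\subset S$ be the image under the exponential map of $S$ of the disc of radius $d^{-1/2}$ in the span of the first $2r$ coordinate axes of $T_yS$. Set
\[ H_y=5\sqrt d\,z_0^d\big(\ell_{2j-1}(w)+i\ell_{2j}(w)\big)_{1\leq j\leq r},\qquad\text{so that }\|H_y\|\leq C.\]
Read in the centered frame, with $D_y$ rescaled to the unit disc of $\R^{2r}=\C^r$, the map $H_y$ converges uniformly to $\xi\mapsto5e^{-|\xi|^2/2}\xi$. By degree theory, any continuous section within distance $2$ of $H_y$ on $D_y$ vanishes somewhere in $D_y$.

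Call $y$ good for $F$ if $|F-H_y|\leq1$ on $D_y$. By (G1) and Lemma \ref{smallball}, this has probability at least $2p$ for a constant $p>0$. Choose $M\geq cd^{k/2}$ points of $S$ at mutual distances at least $3d^{-1/2}$. The set $\mathcal G$ of those $F$ for which at least $pM$ of these points are good has probability at least $p$.

Let $F\in\mathcal G$ and let $F'$ have no zero on $S$. Each good disc contains a point $x_i$ where $|F-F'|\geq1$. These points are $d^{-1/2}$-separated, so the Gram matrix of the $K_{x_i}$ has bounded row sums by \eqref{kernel}. Thus $pM\leq\sum_i|(F-F')(x_i)|^2\leq C\|F-F'\|^2$, and (G2) gives $p\,q_d(S)\leq e^{-cM}$. \hfill$\Box$

In the rest of this section, $S$ is analytic and $\omega^r|_S\not\equiv0$. We fix an analytic chart which identifies a neighborhood of $[-3,3]^k$ with an open subset of $S\cap\{z_0\neq0\}$ and in which $\omega^r(\partial_1,\dots,\partial_{2r})>0$. We write $x=(x',x'')\in\R^{2r}\times\R^{k-2r}$ and set $W=[1,2]\times[0,1]^{k-2r}$. Let $\Omega$ be the event that $\|F\|\leq d^{n+1}$ and $F$ has no zero on $[-3,3]^k$. By (G5), it suffices to bound $\PP(\Omega)$. Only this compact piece of $S$ is used, so that $S$ need not be closed here.

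\subsection{Hypersurfaces}
For $r=1$ we use the convexity of the Ronkin function, compare \cite{PR}, along circles of $S$.

\begin{pro}\label{hyper}
If $r=1$, then $\PP(\Omega)\leq\exp(-cd^{k+1})$.
\end{pro}

\noindent\textit{Proof:} For $v=(a,x'')\in W$, let $\gamma_v(\varphi)\in\C^n$ be the affine coordinates of the point $(a\cos\varphi,a\sin\varphi,x'')$. This loop extends holomorphically to a strip which does not depend on $v$. Let $R_v(\tau)$ and $h_v(\tau)$ be the means over $\varphi\in\R/2\pi\Z$ of
\[ \ln|P(1,\gamma_v(\varphi+i\tau))|\qquad\text{and}\qquad\tfrac12\ln(1+|\gamma_v(\varphi+i\tau)|^2).\]
By Stokes' formula, $-\pi h_v'(0)$ is the integral of $\omega$ over the disc of $S$ bounded by $\gamma_v$, which is positive. So there are constants $\tau,\epsilon>0$ with $h_v(\tau)\leq h_v(0)-2\epsilon$ for all $v$.

Let $P\in\Omega$. The function $R_v$ is convex, and $-R_v'(0)$ is the winding number of $P(1,\gamma_v)$, which is zero since $P$ does not vanish on the disc. Hence $R_v(0)\leq R_v(\tau)\leq\ln\|P\|+d\,h_v(\tau)$. It follows that $R_v(0)-d\,h_v(0)\leq-\epsilon d$. In other words, the mean of $\ln|P(x)|$ over $\mathcal T=\R/2\pi\Z\times W$, embedded in $S$ as above, is at most $-\epsilon d$.

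Take an odd $N\sim\eta d$ with $\eta$ small, and cut each of the $k$ factors of $\mathcal T$ into $\lfloor\eta N\rfloor$ equal parts. This gives $M\geq cd^k$ boxes. Let $x_1,\dots,x_M$ have the same relative position in their respective boxes. By \eqref{tail}, for $\eta$ small, the matrix $(Q_{x_i}(\hat x_j))$ has off-diagonal row and column sums at most $1/2$, while its diagonal entries have modulus one. The evaluation map $\Pol_d\to\C^M$ thus has a right inverse of norm at most $2\sqrt{MN_d}\,e^{CN^2/d}$, which is less than $e^{\epsilon d/3}$ for $\eta$ small. By (G4), $\E\prod_i|P(x_i)|^{-1}\leq e^{\epsilon dM/2}$.

On $\Omega$, the average of this product over the relative position is at least $e^{\epsilon dM}$, by Jensen's inequality. Therefore $\PP(\Omega)\leq e^{-\epsilon dM/2}$. \hfill$\Box$

\subsection{Sublevel sets}
We fix a smooth choice of $\hat x$ on the chart and regard $F$ as a map $[-3,3]^k\to\C^r$. Its $C^2$-norm is at most $Cd^2\|F\|$. A \textit{slice} is a set $[-2,2]^{2r}\times\{x''\}$ with $x''\in[0,1]^{k-2r}$. We assume from now on that $\PP(\Omega)>0$ and set
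\[\mathcal E=\ln(2/\PP(\Omega)).\]

\begin{pro}\label{sublevel}
Let $\Sigma$ be a fixed union of at most $d^k$ slices, let $t\geq\ln(d)^2$ and
\[\mu=m_d\big(\Sigma\cap\{|F|\leq e^{-t}\},\,t/(8r)\big).\]
Then $\E(\mu\mid\Omega)\leq10\,\mathcal E/t$.
\end{pro}

\noindent\textit{Proof:} Set $Z=\Sigma\cap\{|F|\leq e^{-t}\}$ and $\tau=t/(8r)$. Let $F\in\Omega$ and let $b=Cd^{n+3}$ bound its $C^2$-norm. At a point $x\in Z$, the differential $DF$ of $F$ along the slice has a singular value at most $(b+1)e^{-t/2}$. Otherwise $|F(x+h)-DF(h)|<|DF(h)|$ on the sphere $|h|=e^{-t/2}$ of $\R^{2r}$, and $F$ would vanish inside of it. Consequently, $|F|\leq d^Ce^{-t}$ on a $2r$-dimensional box $U_x$ centered at $x$, with one side of length $e^{-t/2}$ and the others of length $e^{-t}$. This box lies in the union $\Sigma'$ of the slices of $\Sigma$ enlarged to $[-3,3]^{2r}$.

Assume that $\mu\geq j\geq1$, so that $j\leq N_d$. Choose $x_1,\dots,x_j\in Z$ maximizing the Gram determinant of the $K_{x_i}$. By maximality and the definition of $\mu$, each $K_{x_i}$ is at distance more than $e^{-\tau}$ from the span of the others. For $y_i\in U_{x_i}$ we have $\|K_{y_i}-K_{x_i}\|\leq Cde^{-t/2}$, hence
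\[\Big\|\sum_ia_iK_{y_i}\Big\|\geq\tfrac12e^{-\tau}\max_i|a_i|\qquad\text{for all }a\in\C^j.\]
Let $\mathcal Y\subset(\Sigma')^j$ be the deterministic set of all tuples $(y_i)$ satisfying this inequality. Let $X$ be the volume of the set of tuples in $\mathcal Y$ such that $|F(y_i)|\leq d^Ce^{-t}$ for all $i$. We have shown that $X\geq e^{-(2r-1/2)tj}$ on $\Omega\cap\{\mu\geq j\}$.

For a tuple in $\mathcal Y$, the vector $(F(y_i))_i\in\C^{rj}$ has covariance at least $e^{-2\tau}I/(4N_d)$. So (G4) gives $\E X\leq(d^Ce^{-2rt+t/4})^j$. By Markov's inequality,
\[\PP(\Omega\cap\{\mu\geq j\})\leq(d^Ce^{-t/4})^j\leq e^{-jt/5}.\]
Thus $\E(e^{t\mu/10}\mathbf 1_\Omega)\leq2$, and Jensen's inequality gives the result. \hfill$\Box$

\subsection{Zeros impose independent conditions}
Let $F,G\in\Pol_d^r$ have norms at most $d^{n+1}$, and set
\[\Phi(x,s)=(1-s)F(x)+sG(x),\qquad(x,s)\in[-2,2]^k\times[0,1].\]
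Declare $2r$ of these $k+1$ coordinates to be free and the others to be frozen. A zero of $\Phi$ is \textit{$t$-regular} if the real Jacobian of $\Phi$ in the free coordinates is at least $e^{-(2r+1)t}$ in absolute value there. A \textit{$t$-grid} is the union of the $2r$-planes obtained by letting each frozen $x_i$ range over a translate of $\lceil\sqrt{td}\,\rceil^{-1}\Z$, and by giving $s$ a single value if it is frozen.

\begin{pro}\label{interpolation}
There are $c_1\in(0,1)$ and $C>0$ with the following property. Let $\ln(d)^2\leq t\leq c_1d$, let $\mathcal Z$ be a finite set of $t$-regular zeros of $\Phi$ contained in a $t$-grid and let $Z\subset S$ be its projection. Then $\#\mathcal Z\leq C\,m_d(Z,t/(24r))$.
\end{pro}

\noindent\textit{Proof:} Set $\rho=\sqrt{t/d}$ and cut $[-2,2]^k$ into equal cubes of diameter between $\rho/2$ and $\rho$. Note that $d^C\leq e^t$.

\textit{Step 1: local interpolation.} Let $\zeta\in\mathcal Z$ lie above a cube of center $y$. If $c_1$ is small, the centered coordinates $w(x)$ at $y$ extend holomorphically to the complex ball $|x-y|\leq20\rho$, where $|w(x)|\leq C\rho$. For real $x$, the map $f(x,s)=((1-s)F+sG)(1,w(x))$ is the product of $\Phi$ by a complex function of modulus at least one. So its Jacobian at $\zeta$ is also at least $e^{-(2r+1)t}$ in absolute value. The $2r$ real components of $f$ are affine in $s$ and extend holomorphically in $x$. They and their first derivatives are bounded by $e^{Ct}$ for $|x-y|\leq10\rho$ and $s\in[0,1]$.

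Write $\zeta=(\zeta',\zeta'')$ in free and frozen coordinates, and consider the Bezoutian
\[ \Delta(\xi')=\det\int_0^1\partial'f\big((1-u)\zeta'+u\xi',\zeta''\big)\,\dd u,\]
where $\partial'f$ is the real Jacobian matrix in the free coordinates. The matrix under the determinant maps $\xi'-\zeta'$ to $f(\xi',\zeta'')$. So $\Delta$ vanishes at the other zeros above the cube which have the same frozen coordinates as $\zeta$, while $\Delta(\zeta')$ is the Jacobian.

For each frozen $x_i$, multiply $\Delta$ by the Lagrange polynomial in $x_i$ which equals one at $\zeta$ and vanishes at the other grid values in the cube. If $a$ of these values lie on one side and $b$ on the other, this polynomial is bounded on $|x-y|\leq8\rho$ by $(18t)^{a+b}/(a!\,b!)\leq e^{36t}$. After normalization, we obtain a function
\[\phi_\zeta(x,s)=\sum_{i=0}^{2r}s^i\phi_{\zeta,i}(x)\]
which equals $(1+|w|^2)^{d/2}$ at $\zeta$ and vanishes at the other points of $\mathcal Z$ above the cube. The $\phi_{\zeta,i}$ are holomorphic and bounded by $e^{Ct}$ on $|x-y|\leq8\rho$.

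\textit{Step 2: polynomial interpolation.} Since $S$ is totally real, there is a complex linear map $\ell:\C^n\to\C^k$ of bounded norm with $\ell(w(x))=x-y+O(|x-y|^2)$. As a function of $z=\ell(w(x))$, each $\phi_{\zeta,i}$ is holomorphic on $|z|\leq4\rho$, whereas $|z|\leq2\rho$ on the cube. Its Taylor polynomial $T_{\zeta,i}$ of degree $D=\lceil Ct\rceil$ thus approximates it within $e^{-t}$ on the cube. By the Cauchy estimates, $|T_{\zeta,i}(z)|\leq e^{Ct}(1+|z|/\rho)^D$ on $\C^k$. We choose $c_1$ so that $D\leq d/2$ and set $R_{\zeta,i}=z_0^d\,T_{\zeta,i}(\ell(w))\in\Pol_d$. By \eqref{growth}, at distance $\sigma\rho$ from $y$,
\[|R_{\zeta,i}|\leq\exp\big(t(C+C\sigma-\sigma^2/4)\big).\]
So $|R_{\zeta,i}|\leq e^{C_1t}$ everywhere and $|R_{\zeta,i}|\leq e^{-t}$ for $\sigma\geq\sigma_0$, where $C_1$ and $\sigma_0$ are constants. By coloring the cubes periodically, we find a subset $\mathcal Z'\subset\mathcal Z$ with $\#\mathcal Z\leq C\#\mathcal Z'$ which lies above cubes at mutual distances at least $\sigma_0\rho$ in $\CP^n$.

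\textit{Step 3: rank.} Fix an integer $A\geq24r(C_1+3)$. For $\zeta=(x_\zeta,s_\zeta)\in\mathcal Z'$, set $\widetilde R_{\zeta,i}=R_{\zeta,i}K_{x_\zeta}^{A-1}\in\Pol_{Ad}$. The new factor has modulus one at $x_\zeta$ and at most one elsewhere. By \eqref{kernel}, $\|\widetilde R_{\zeta,i}\|\leq e^{(C_1+1)t}$. The matrix
\[\Big(\sum_{i=0}^{2r}s_\xi^i\,\widetilde R_{\zeta,i}(\hat x_\xi)\Big)_{\xi,\zeta\in\mathcal Z'}\]
has diagonal entries of modulus $1+O(e^{-t})$ and other entries $O(e^{-t})$.

Proposition \ref{doubling} provides a subspace $E\subset\Pol_{Ad}$ of codimension $m'\leq2A^{n+1}m_d(Z,t/(24r))$ whose elements satisfy $|P|\leq2e^{-(C_1+3)t}\|P\|$ on $Z$. Replace each $\widetilde R_{\zeta,i}$ by its orthogonal projection onto $E^\perp$. This changes the entries of the matrix by $O(e^{-t})$, and the new matrix has rank at most $(2r+1)m'$. But any principal submatrix of size $(2r+1)m'+1\leq d^C$ would be diagonally dominant, hence invertible. Therefore $\#\mathcal Z'\leq(2r+1)m'$. \hfill$\Box$

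\subsection{Higher codimensions}

\begin{pro}\label{higher}
If $r\geq2$, then $\PP(\Omega)\leq\exp(-cd^{(rk+1)/(2r-1)})$.
\end{pro}

\noindent\textit{Proof:} Let $\epsilon>0$ be a small constant. Set $t_j=2^j\epsilon d^{1/(2r-1)}$ for $0\leq j\leq J$, where $c_1d/2<t_J\leq c_1d$, and set $s_j=e^{-t_j}$, $s_{-1}=1$. Let $F$ follow the Kostlan measure conditioned on $\Omega$, let $G$ be an independent Kostlan element of $\Pol_d^r$, and let $\Phi=(1-s)F+sG$.

For $v=(a,x'')\in W$, set $B_v=[-a,a]^{2r}\times\{x''\}$. The boundary of $B_v\times[s_J,1]$ consists of the top $B_v\times\{1\}$, the bottom $B_v\times\{s_J\}$ and the sides $\Gamma_j(v)=\partial B_v\times[s_j,s_{j-1}]$, $0\leq j\leq J$. By Lemma \ref{rice}, almost surely the zeros of $\Phi$ on the $2r$-dimensional faces of these pieces are interior and nondegenerate. Their total signed number is zero, since a map from a closed $2r$-manifold to $\R^{2r}$ has degree zero. So the signed number $\deg(G,B_v)$ of zeros on the top is at most the number of zeros on the bottom and the sides.

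By Lemma \ref{rice}, $\E\deg(G,B_v)\geq cd^r$. This degree depends only on $G/\|G\|$, which is independent of $\|G\|$. Hence the same bound holds for $\E'\deg(G,B_v)$, where $\E'$ denotes the expectation restricted to the event $\|G\|\leq d^{n+1}$.

Let $n_j(v)$ be the number of $t_j$-regular zeros on $\Gamma_j(v)$ and let $n_*(v)$ be the number of $t_J$-regular zeros on the bottom. On each face, the free coordinates are those tangent to it. By Lemma \ref{rice}, the expected number of the remaining zeros on the bottom and the sides is at most $C\sum_js_j^{-2r}e^{-(2r+1)t_j}=o(1)$. Integrating over $W$, we get
\begin{equation}\label{flux}
cd^r\leq\E'\int_Wn_*(v)\,\dd v+\sum_{j=0}^J\E'\int_Wn_j(v)\,\dd v.
\end{equation}

Set $\Lambda_j=\lceil\sqrt{t_jd}\,\rceil$ and $h=k-2r+1=\dim W$. The integral of $n_j$ over $W$ is the average of $\Lambda_j^{-h}\sum_vn_j(v)$ over the translates of the lattice $\Lambda_j^{-1}\Z^h$, the sum being taken over the lattice points in $W$. Fix a generic translate. The corresponding sides $\Gamma_j(v)$ are disjoint and lie in a union of $4r$ $t_j$-grids. They project into a union $\Sigma$ of at most $d^k$ slices, which depends neither on $F$ nor on $G$.

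For $j=0$, Proposition \ref{interpolation} and Lemma \ref{width} give $\sum_vn_0(v)\leq C(t_0d)^{k/2}$. The term $j=0$ in \eqref{flux} is thus at most
\[C(t_0d)^{(2r-1)/2}=C\epsilon^{(2r-1)/2}d^r,\]
where $C$ does not depend on $\epsilon$. We fix $\epsilon$ so that this is at most half of the left hand side.

For $j\geq1$, a zero on $\Gamma_j(v)$ has $s\leq e^{-t_j/2}$, so that $|F(x)|=s|G(x)|/(1-s)\leq e^{-t_j/3}$. Proposition \ref{interpolation} with $t=t_j$ and Proposition \ref{sublevel} with $t=t_j/3$ give $\E'\sum_vn_j(v)\leq C\mathcal E/t_j$. So the $j$-th term in \eqref{flux} is at most $C\mathcal E\,t_j^{-1}\Lambda_j^{-h}$.

Finally, we bound $n_*(v)$ by the number of $t_J$-regular zeros of $\Phi(\cdot,s_J)$ on the whole slice containing $B_v$. The same argument, with a lattice in the variable $x''$ alone, bounds the first term in \eqref{flux} by $C\mathcal E\,t_J^{-1}\Lambda_J^{1-h}\leq C\mathcal Ed^{-h}$. Summing the geometric series, we obtain
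\[cd^r\leq\mathcal E\big(t_0^{-1}(t_0d)^{-h/2}+d^{-h}\big),\qquad\text{so that}\qquad\mathcal E\geq c\min\big(d^{\frac{rk+1}{2r-1}},\,d^{k-r+1}\big).\]
The minimum is the first term, because $(2r-1)(k-r+1)-(rk+1)=(r-1)h-1\geq0$. \hfill$\Box$

\section{Lipschitz sections}\label{sections}

\subsection{Admissible degrees}
Set $\nu=2r-1$ and let $U\to S$ be the unit sphere bundle of $(L^d)^{\oplus r}|_S$, with fibre $\mathbb S^\nu$. We refer to \cite{Ste} for obstruction theory.

Since $\nu$ is odd, the groups $\pi_j(\mathbb S^\nu)$ are finite for $j\neq\nu$, by Serre's theorem. Their direct limit under a self-map of degree $a$ is $\pi_j(\mathbb S^\nu)\otimes\Z[1/a]$, see \cite{HMR}. Hence there is an integer $a_0=a_0(k,r)\geq1$ such that self-maps of $\mathbb S^\nu$ of degree divisible by $a_0$ kill $\pi_j(\mathbb S^\nu)$ for $\nu<j\leq k$. Working one skeleton at a time, we deduce the following.
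\begin{enumerate}
\item[$(*)$] A section of an $\mathbb S^\nu$-bundle over the $(\nu+1)$-skeleton of $S$ extends to $S$ after composition with $k$ successive fibre maps of degree divisible by $a_0$.
\end{enumerate}

\begin{lem}\label{admissible}
Admissible degrees exist if and only if $\omega^r|_S$ is exact. Multiples of admissible degrees are admissible.
\end{lem}

\noindent\textit{Proof:} The fibre map $(u_i)\mapsto(u_i^a)$, once normalized, goes from the bundle $U$ in degree $d$ to the one in degree $ad$, and has degree $a^r$. This proves the second claim. The obstruction to a section over the $(\nu+1)$-skeleton is the Euler class $d^rc_1(L)^r|_S$. It vanishes for some $d$ if and only if $\omega^r|_S$ is exact. In that case we apply $(*)$ to the above maps, with $a=a_0$. \hfill$\Box$

\subsection{Sections of least frequency}
We set
\[\lambda=\sqrt d\quad\text{if }\omega^r|_S\equiv0,\qquad\qquad\lambda=d^{r/(2r-1)}\quad\text{otherwise.}\]
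The proof of the next proposition adapts to the bundle $U$ the rounding of cochains and the use of finitely many local models from \cite{CDMW,Man}.

\begin{pro}\label{lipschitz}
For every admissible $d$, the bundle $U$ has a Lipschitz section $u$ with $|\nabla u|\leq C\lambda$, where $\nabla$ is the Chern connection.
\end{pro}

\noindent\textit{Proof:} \textit{Step 1: a closed form on $U$.} Let $\chi=d\cdot\omega/\pi$ and let $\alpha$ be the one-form on $U$ such that $u^*\alpha=\frac1{2\pi}\im\langle\nabla u,u\rangle$ for local sections $u$. A computation in a local unit frame shows that $\varpi=\dd\alpha+\chi$ is the pull-back of the Chern form of $\mathcal O(1)$ under the natural map $U\to\CP^{r-1}$. So $\varpi^r=0$. Fix a form $\eta$ on $S$ with $\dd\eta=(\omega/\pi)^r$, taking $\eta=0$ if $\omega^r|_S\equiv0$. Then
\[\Theta=\alpha\wedge\sum_{j=0}^{r-1}\varpi^j\wedge\chi^{r-1-j}+d^r\eta\]
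is a closed $\nu$-form on $U$ with integral one on the fibres. We have $|\chi|\leq C\lambda^2$ and $d^r|\eta|\leq C\lambda^\nu$, by the choice of $\lambda$. Hence
\begin{equation}\label{theta}
|\nabla u|=O(\lambda)\quad\Longrightarrow\quad|u^*\Theta|=O(\lambda^\nu).
\end{equation}

\textit{Step 2: choice of a homotopy class.} Let $u$ be a section and let $\vartheta\in H^\nu(U;\R)$ be $[\Theta]$ minus the pull-back of $u^*[\Theta]$. By the Gysin sequence, it is the only class with fibre integral one and $u^*\vartheta=0$. For unit vectors $v$ orthogonal to $u$ in the real sense, set
\[\Psi(u\cos\varphi+v\sin\varphi)=u\cos(a_0\varphi)+v\sin(a_0\varphi).\]
This fibre map fixes $u$ and has degree $a_0$, since $\nu$ is odd. So $\Psi^*\vartheta=a_0\vartheta$. Every $z\in H^\nu(S;\Z)$ is the primary difference between $u$ and some section $u'$ over the $(\nu+1)$-skeleton, and then $u'^*\vartheta=z$. By $(*)$, $\Psi^k\circ u'$ extends to $S$, and it pulls $[\Theta]$ back to $u^*[\Theta]+a_0^kz$. We may therefore choose $u$ in such a way that $u^*[\Theta]$ is represented by a form $\gamma$ bounded independently of $d$.

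\textit{Step 3: local models.} For every $A$ there is $A'$ with the following property. Let $f:[0,1]^j\to\mathbb S^\nu$, $j\leq k$, be continuous and $A$-Lipschitz on the boundary. Then $f$ has the same boundary values as some $A'$-Lipschitz map, which for $j\neq\nu$ can be taken homotopic to $f$ relative to the boundary.

Indeed, by Ascoli's theorem the possible boundary values have a finite $1/2$-net. In a collar, we join the boundary values of $f$ to a member of the net by normalized linear interpolation. Each member of the net has a Lipschitz extension in every relative homotopy class, and there are finitely many such classes if $j\neq\nu$.

\textit{Step 4: deformation.} Fix a smooth triangulation of $S$. Cut each simplex into cubes, and each cube into $\lceil\lambda\rceil^k$ equal ones. Over each cell, identified with $[0,1]^j$, trivialize $U$ by the frame centered at one of its points. The connection form is $O(d/\lambda)=O(\lambda)$ there. Hence a section over a subcomplex satisfies $|\nabla u|=O(\lambda)$ if and only if the resulting maps $[0,1]^j\to\mathbb S^\nu$ have Lipschitz constants bounded independently of $d$ and of the cell. We call such a section tame. All the sections and homotopies below can be taken Lipschitz, with no control on the constants, so that Stokes' formula applies.

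By Step 3 and homotopy extension, we deform $u$ so that it is tame on the $(\nu-1)$-skeleton. The $\nu$-cochain $b(\sigma)=\int_\sigma u^*\Theta$ is cohomologous to $b_0(\sigma)=\int_\sigma\gamma$. Write $b=b_0+\delta e$, where $e$ is a real $(\nu-1)$-cochain. Over each $(\nu-1)$-cell $\tau$, the homotopies from $u$ to itself relative to $\partial\tau$ are classified by $\pi_\nu(\mathbb S^\nu)=\Z$, through the integral of $\Theta$. Choose the one of class $\pm\lfloor e(\tau)\rfloor$ and extend these homotopies to $S$. With the right sign, Stokes' formula shows that the new section has cochain $b=b_0+\delta(e-\lfloor e\rfloor)$. This cochain is bounded independently of $d$, and $u$ is unchanged on the $(\nu-1)$-skeleton.

Over a $\nu$-cell $\sigma$, let $u_\sigma$ be a tame extension of $u|_{\partial\sigma}$, given by Step 3. The difference between $u$ and $u_\sigma$ in $\pi_\nu(\mathbb S^\nu)$ is the integer $b(\sigma)-\int_\sigma u_\sigma^*\Theta$, which is bounded by \eqref{theta}. Inserting in $u_\sigma$ a standard map of this degree, on a central subcube, gives a tame section homotopic to $u|_\sigma$ relative to the boundary. So $u$ can be deformed to be tame on the $\nu$-skeleton. Step 3 then applies to the cells of dimensions $\nu+1,\dots,k$ in turn. \hfill$\Box$

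\section{Lower estimates}\label{lower}

\subsection{From sections to polynomials}

\begin{pro}\label{barrier}
Assume that $r\geq2$ or $\omega|_S\equiv0$. For every large admissible $d$, there are $H\in\Pol_d^r$ and a $c/\lambda$-separated set $Y\subset S$ such that $|H|\geq1$ on $S$ and, for all $x\in\CP^n$,
\[|H(x)|\leq C\sum_{y\in Y}\exp\big(C\lambda\dist(x,y)-d\dist(x,y)^2/4\big).\]
\end{pro}

\noindent\textit{Proof:} The hypothesis ensures that $\lambda=o(d)$. So Lemma \ref{peak} applies to an odd $N\sim A\lambda$, for any constant $A>1$. Let $Y$ be a maximal $1/N$-separated subset of $S$ and let $u$ be given by Proposition \ref{lipschitz}. Set $H=\sum_{y\in Y}u_yQ_y$, where $u_y\in\C^r$ is the value of $u(y)$ in the frame centered at $y$.

Let $x\in S$ and $R\geq1$. If $\dist(x,y)\leq R/N$, then in this frame $|u(x)-u_y|\leq C(R/A+R^2/A^2)$, which is at most $1/2$ when $A$ is large compared to $R$. For these $y$, Lemma \ref{peak} gives
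\[\re\langle u_yQ_y(x),u(x)\rangle\geq\phi_y(x)/2-o(1).\]
There are at most $CR^k$ such points $y$, and one of them is within $1/N$ of $x$. Using \eqref{tail} for the other points, we get $\re\langle H(x),u(x)\rangle\geq c-CR^{-k}-o(1)$, where $c$ and $C$ depend neither on $R$ nor on $A$. We choose $R$, then $A$, and finally multiply $H$ by a constant. The upper bound is part (1) of Lemma \ref{peak}. \hfill$\Box$

\begin{lem}\label{cost}
Let $S$ be analytic and $\ln(d)^2\leq t\leq Ad$. If some $H\in\Pol_d^r$ of norm one satisfies $|H|\geq e^{-t}$ on $S$, then $q_d(S)\geq\exp(-C_At(td)^{k/2})$.
\end{lem}

\noindent\textit{Proof:} Let $E\subset\Pol_d$ realize $m=m_d(S,2t)$, and write $F=F_1+F_2$ with $F_1\in(E^\perp)^r$ and $F_2\in E^r$. Let $B$ be the symmetric set defined by $\|F_1\|\leq e^{-t}/2$ and $\|F_2\|\leq d^{n+1}$. Its elements satisfy $|F|<e^{-t}$ on $S$, so the elements of $H+B$ have no zero on $S$. By (G1) and (G5),
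\[q_d(S)\geq e^{-1}\PP(B)\geq c\,\frac{(e^{-2t}/4)^{rm}}{(rm)!}\geq c\,e^{-Ctm}.\]
We conclude by Lemma \ref{width}. \hfill$\Box$

\subsection{Proofs of the main results}

\noindent\textit{Proof of Theorem \ref{main}:} The upper estimates are Propositions \ref{general}, \ref{hyper} and \ref{higher}, together with (G5). For the lower ones, assume that $q_d(S)>0$, so that $d$ is admissible.

If $\omega^r|_S\equiv0$, then $\lambda=\sqrt d$ and Proposition \ref{barrier} gives $|H(x)|\leq C\sum_{y\in Y}e^{-d\dist(x,y)^2/8}$. So $|H|$ is bounded, and its integral over $\CP^n$ is at most $Cd^{-n}\#Y$. Hence $\|H\|^2\leq C\#Y\leq Cd^{k/2}$. By (G1) and Lemma \ref{smallball},
\[q_d(S)\geq e^{-\|H\|^2}\,\PP\big(\sup\nolimits_S|F|\leq1/2\big)\geq\exp(-Cd^{k/2}).\]
Analyticity has not been used in this case.

If $\omega^r|_S\not\equiv0$ and $r\geq2$, then Proposition \ref{barrier} and \eqref{kernel} give $\|H\|\leq e^t$ with $t=C\lambda^2/d=Cd^{1/(2r-1)}$. We apply Lemma \ref{cost} to $H/\|H\|$ and note that $t(td)^{k/2}\leq Cd^{(rk+1)/(2r-1)}$.

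If $\omega|_S\not\equiv0$ and $r=1$, the degrees with $q_d(S)>0$ form an additive semigroup of positive integers, which is finitely generated. For each generator, fix a polynomial of this degree without zeros on $S$. Their products provide, in each degree $d$ of the semigroup, a polynomial $H\neq0$ with $|H|\geq e^{-Cd}\|H\|$ on $S$. Lemma \ref{cost} with $t=Cd$ gives $q_d(S)\geq\exp(-Cd^{k+1})$. \hfill$\Box$

\medskip
\noindent\textit{Proof of Theorem \ref{flexible}:} Having no zero on $S$ is an open condition. So part (1) follows from Lemma \ref{admissible} and Proposition \ref{barrier}. Let $x\notin S$. Since $\lambda=o(d)$, the same proposition gives $|H(x)|\leq e^{-cd}$ for large admissible $d$, where $c$ depends on $x$. Then $H-H(\hat x)K_x$ vanishes at $x$ and nowhere on $S$. By Bertini's theorem, a small generic perturbation of it among the elements of $\Pol_d^r$ vanishing at $x$ defines a smooth complete intersection. \hfill$\Box$

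\medskip
\noindent\textit{Proof of Corollary \ref{amoeba}:} The torus $Log^{-1}(\xi)$ is Lagrangian, and $z_0^d$ does not vanish on it. So $q_d>0$ for every $d$, and Theorem \ref{main} applies with $\beta=n/2$. \hfill$\Box$

\medskip
\noindent\textit{Proof of Corollary \ref{detect}:} An isotropic submanifold is totally real, so the first claim follows from Theorems \ref{main} and \ref{flexible}. Otherwise, consider the tangent spaces $T$ of $S$ on which $\omega\neq0$, and let $j\geq k/2$ be the complex dimension of $T+iT$.

If $j=1$ for all of them, then $S$ is a complex curve by analyticity, and $q_d(S)=0$. If $j\geq2$ for one of them, then a generic real subspace of $T$ of dimension $j$ is totally real and not isotropic. It is tangent to a small analytic totally real submanifold of $S$. Applied to the latter, Proposition \ref{hyper} and (G5) give $q_d(S)\leq\exp(-cd^{j+1})$. \hfill$\Box$

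\appendix
\section{The Kac-Rice formula}

We keep the notation of section \ref{upper}. Let $F$ be fixed, let $G$ follow the Kostlan measure and let $\Phi=(1-s)F+sG$. The second part of the next lemma is a signed version of Crofton's formula, compare \cite[Appendix A]{KW}.

\begin{lem}\label{rice}
Let $\Gamma\subset[-2,2]^k\times[s_*,1]$ be a coordinate box of dimension $2r$, with $s_*>0$.
\begin{enumerate}
\item Almost surely, the zeros of $\Phi|_\Gamma$ are interior and nondegenerate. The expected number of those whose Jacobian is less than $\delta$ in absolute value is at most $C\delta s_*^{-2r}$.
\item The expected signed number of zeros of $G$ on $B_v$ equals $d^r\int_{B_v}(\omega/\pi)^r$.
\end{enumerate}
\end{lem}

\noindent\textit{Proof:} For each $\xi=(x,s)\in\Gamma$, the affine map $G\mapsto\Phi(\xi)$ is onto. The first claim thus follows from Sard's theorem, applied to $\Gamma$ and to its faces. Let $\mathcal J$ be the Jacobian of $\Phi|_\Gamma$ and let $p_\xi$ be the density of $\Phi(\xi)$. The Kac-Rice formula \cite[Chapter 6]{AW} states that for every bounded Borel function $\varphi$,
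\[\E\sum_{\xi\in\Gamma,\ \Phi(\xi)=0}\varphi(\mathcal J(\xi))=\int_\Gamma\E\big(|\mathcal J(\xi)|\,\varphi(\mathcal J(\xi))\,\big|\,\Phi(\xi)=0\big)\,p_\xi(0)\,\dd\xi.\]
Since $p_\xi\leq(\pi s^2)^{-r}$, the indicator function of $(-\delta,\delta)$ gives (1).

For (2), take $s=1$ and $\varphi=\mathrm{sign}$. In centered coordinates at $x$, the components of $G$ read $G_j=a_j+\sqrt d\sum_la_{jl}w_l+O(|w|^2)$, with independent standard complex Gaussian coefficients. So $p_\xi(0)=\pi^{-r}$. Given $G(x)=0$, the Jacobian form $\bigwedge_j\frac i2\,\dd G_j\wedge\dd\overline{G_j}$ has expectation $d^r\omega^r$ at $x$. \hfill$\Box$

\end{document}
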